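# A short proof of the stability of harmonic chain barcodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Parsa and Wang proved that the harmonic chain barcode of a filtered simplicial complex is stable, using the isometry theorem for block-decomposable two-parameter persistence modules. We give a short proof by elementary linear algebra that invokes no earlier stability theorem. The same viewpoint gives their cubic running time by two standard column reductions, and it also gives Wasserstein stability.

## 1. The theorem and previous work

Let $K$ be a simplicial complex with $m<\infty$ simplices, and fix a degree $p$. Chains have real coefficients and are identified with cochains through the basis of simplices. The symbol $\delta=\partial^{\mathsf T}$ always denotes the coboundary operator of the *whole* complex $K$. For a subcomplex $L$, let $\mathbb H(L)$ be the space of $p$-chains of $L$ that are both cycles and cocycles in $L$. Extending by zero makes it a subspace of the cycle space $Z=Z_p(K)$.

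A *filtration* is a function $f:K\to\mathbb R$ whose sublevel sets $K^f_t=\{\sigma:f(\sigma)\le t\}$ are subcomplexes. Its harmonic chain barcode is defined in [HPW] as follows. List the simplices as $\sigma_1,\dots,\sigma_m$, with $f$ nondecreasing and faces first, and put $L_j=\{\sigma_1,\dots,\sigma_j\}$. In the sequence
$$
\mathbb H(L_0)\leftrightarrow\mathbb H(L_1)\leftrightarrow\cdots\leftrightarrow\mathbb H(L_m),
$$
any two consecutive spaces are nested, as we reprove below. The inclusions make the sequence a zigzag module. Such a module is a direct sum of interval modules, and the multiset of intervals is unique [CdS].

Replace each index interval $[i,j-1]$ by the bar $[f(\sigma_i),f(\sigma_j))$, where $f(\sigma_{m+1}):=\infty$, and discard empty bars. The result is the *harmonic chain barcode* $B_p(f)$.

Call extended reals $x,y$ *$\varepsilon$-close* if $x\le y+\varepsilon$ and $y\le x+\varepsilon$. The bottleneck distance $d_B$ is the infimum of the $\varepsilon$ for which some partial matching pairs bars with $\varepsilon$-close endpoints and leaves unmatched only bars of length at most $2\varepsilon$.

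**Theorem 1 (stability).** *For any two filtrations $f,g$ of $K$ and every degree $p$,*
$$
d_B\bigl(B_p(f),B_p(g)\bigr)\le\|f-g\|_\infty .
$$

Taking the union of the matchings gives the same bound for the barcode in all degrees. Section 4 derives both forms in which stability is stated in [HPW].

**Previous work.** The stability theorem and an $O(m^3)$ algorithm are due to Hou, Parsa and Wang [HPW]. A precursor by Parsa and Wang [PW] bounds the bottleneck distance between barcodes of harmonic chains by a "harmonic interleaving distance" and has a slower algorithm.

The proof in [HPW] lifts the zigzag module to a two-parameter module, shows that the lift is block decomposable, and interleaves two such lifts. It then applies the isometry theorem of Botnan–Lesnick [BoL] and Bjerkevik [Bj], and treats sublevel set filtrations by a perturbation and a limit. I know of no later simplification.

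**What is new.** We describe the barcode by two functions on the fixed vector space $Z$, the birth time and the death time of a cycle. When one function is held fixed, the other endpoint of each bar is a minimum or maximum over a fixed set, and stability follows at once. No interleavings, two-parameter modules, matching theorems or limits are needed. Nor do we use one-parameter algebraic stability, for which [BaL, Bj, M] give streamlined proofs. The only fact from persistence theory that enters is the uniqueness used in the definition above.

Sections 2 and 3 contain the entire proof. Section 5 replaces the five-matrix algorithm of [HPW] by two column reductions. Section 6 proves an $\ell^q$ bound that is not in [HPW].

**Credit for the ingredients.** The existence of a basis adapted to two flags is classical, and is a form of the Bruhat decomposition. Changing two filtrations one at a time is a device used by Usher and Zhang [UZ]. The induced matchings of Bauer and Lesnick [BaL] likewise move births and deaths separately. The lifespan of an individual harmonic cycle appears in [HPW].

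## 2. Two functions on a vector space

Let $V$ be a vector space of finite dimension $n$. A *level function* is a map $a:V\setminus\{0\}\to[-\infty,\infty)$, with finitely many values, such that every sublevel set
$$
V^a_t=\{0\}\cup\{z\ne0:a(z)\le t\}
$$
is a subspace. A basis is *adapted* to $a$ if every $V^a_t$ is spanned by the basis vectors it contains.

If a basis $z_1,\dots,z_n$ is adapted to two level functions $a$ and $c$, then
$$
V^a_s\cap V^c_t=\operatorname{span}\{z_i: a(z_i)\le s,\ c(z_i)\le t\}. \tag{1}
$$
By inclusion–exclusion, the dimensions of these spaces determine the multiset
$$
D(a,c)=\{(a(z_i),c(z_i)):1\le i\le n\}.
$$
So $D(a,c)$ does not depend on the adapted basis.

Given $a$, refine its chain of sublevel sets to a flag $0=V_0\subset V_1\subset\dots\subset V_n=V$ with $\dim V_i=i$. Call the sets $A_i=V_i\setminus V_{i-1}$ the *layers*. Each sublevel set of $a$ either contains $A_i$ or misses it, so $a$ has a constant value $a_i$ on $A_i$.

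**Lemma 2.** *For every level function $c$ there is a basis adapted to both $a$ and $c$, and*
$$
D(a,c)=\Bigl\{\bigl(a_i,\ \min_{A_i}c\bigr):1\le i\le n\Bigr\}.
$$

*Proof.* Choose $z_i\in A_i$ minimizing $c$. Then $z_1,\dots,z_i$ is a basis of $V_i$ for each $i$, so the full basis is adapted to $a$.

To see that it is adapted to $c$, we show by induction on $i$ that every $z\in V_i\cap V^c_t$ is a combination of basis vectors lying in $V^c_t$. The case $i=0$ is trivial, and in the inductive step we may assume $z\in A_i$. Then $c(z_i)\le c(z)\le t$, so $z_i\in V^c_t$. For a suitable scalar $\lambda$ we have $z-\lambda z_i\in V_{i-1}\cap V^c_t$, and the induction hypothesis applies. ∎

**Corollary 3.** *Let $a,a',c,c'$ be level functions. Suppose that $a,a'$ are pointwise $\varepsilon$-close, and so are $c,c'$. Then there is a bijection $D(a,c)\to D(a',c')$ under which corresponding coordinates are $\varepsilon$-close.*

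*Proof.* The layers were chosen from $a$ alone, and the minima of $c$ and $c'$ over the same set are $\varepsilon$-close. So Lemma 2 gives a bijection $D(a,c)\to D(a,c')$ that fixes first coordinates and moves second coordinates by at most $\varepsilon$.

Exchanging the roles of the two functions gives a bijection $D(a,c')\to D(a',c')$ that fixes second coordinates and moves first coordinates by at most $\varepsilon$. Compose the two. ∎

## 3. Proof of stability

For a filtration $f$ and a nonzero cycle $z\in Z$, put
$$
b_f(z)=\max\{f(\sigma):\sigma\in\operatorname{supp}z\},\qquad
d_f(z)=\min\{f(\tau):\tau\in\operatorname{supp}\delta z\},
$$
with $\min\emptyset=\infty$. The conditions $b_f(z)\le t$ and $d_f(z)\ge t$ say that prescribed coordinates of $z$ and of $\delta z$ vanish. Hence $b_f$ and $-d_f$ are level functions on $Z$.

If $z$ is supported in a subcomplex $L$, its coboundary in $L$ is the restriction of $\delta z$ to $L$. Therefore
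$$
z\in\mathbb H(K^f_t)\iff b_f(z)\le t<d_f(z). \tag{2}
$$

**Lemma 4.** *The barcode $B_p(f)$ consists of the nonempty intervals $[b,d)$ with $(b,-d)\in D(b_f,-d_f)$, counted with multiplicity.*

*Proof.* Let $h(\sigma_j)=j$, so that $K^h_j=L_j$. By Lemma 2, $Z$ has a basis $z_1,\dots,z_n$ adapted to $b_h$ and $-d_h$. By (2), and by (1) with $s=j$ and $t=-(j+1)$,
$$
\mathbb H(L_j)=\operatorname{span}\{z_i: b_h(z_i)\le j<d_h(z_i)\}.
$$
A basis vector can enter at step $j$ only if $\dim\sigma_j=p$, and can leave only if $\dim\sigma_j=p+1$. So consecutive spaces are nested. Since the maps are inclusions, the display is an interval decomposition of the zigzag module.

Put $\varphi(j)=f(\sigma_j)$ and $\varphi(\infty)=\infty$. As $\varphi$ is nondecreasing, $b_f=\varphi\circ b_h$ and $d_f=\varphi\circ d_h$. Thus $B_p(f)$ consists of the nonempty intervals $[b_f(z_i),d_f(z_i))$. The same identities show that every sublevel set of $b_f$ or $-d_f$ is a sublevel set of $b_h$ or $-d_h$, respectively. So the basis is also adapted to $b_f$ and $-d_f$, and it computes $D(b_f,-d_f)$. ∎

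In particular, $B_p(f)$ does not depend on how ties are broken.

**Proof of Theorem 1.** Let $\varepsilon=\|f-g\|_\infty$. The numbers $b_f(z)$ and $b_g(z)$ are the maxima of $f$ and $g$ over the same set, so they are $\varepsilon$-close. Likewise $d_f(z)$ and $d_g(z)$ are $\varepsilon$-close. Corollary 3 therefore pairs the points $(b,-d)\in D(b_f,-d_f)$ bijectively with coordinatewise $\varepsilon$-close points $(b',-d')\in D(b_g,-d_g)$.

Match $[b,d)$ with $[b',d')$ whenever both are nonempty. If $[b',d')$ is empty, then
$$
d\le d'+\varepsilon\le b'+\varepsilon\le b+2\varepsilon,
$$
so $[b,d)$ may be left unmatched. The case where $[b,d)$ is empty is symmetric. By Lemma 4, this accounts for every bar of both barcodes. ∎

## 4. The two statements of Hou, Parsa and Wang

**Sublevel sets.** Let $\hat f,\hat g:|K|\to\mathbb R$ be linear on each simplex. Their sublevel set filtrations are given by $f(\sigma)=\max_{|\sigma|}\hat f$ and $g(\sigma)=\max_{|\sigma|}\hat g$. Since $\|f-g\|_\infty\le\|\hat f-\hat g\|_\infty$, Theorem 1 gives
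$$
d_B\bigl(B_p(f),B_p(g)\bigr)\le\|\hat f-\hat g\|_\infty .
$$

**Closed bars.** Let $F=(F_t)$ be an increasing family of complexes that adds at most one simplex at each of finitely many timestamps $t_0<t_1<\cdots$. Its *closed barcode* $\overline B_p(F)$ replaces each finite bar $[t_i,t_j)$ by $[t_i,t_{j-1}]$. Let $\rho(F)$ be the largest gap $t_j-t_{j-1}$ such that some cycle stops being harmonic at $t_j$, or $0$ if there is none.

**Corollary 5.** *Suppose that two such families are $\varepsilon$-interleaved by inclusions, that is, $F_t\subseteq G_{t+\varepsilon}$ and $G_t\subseteq F_{t+\varepsilon}$ for all $t$. Then*
$$
d_B\bigl(\overline B_p(F),\overline B_p(G)\bigr)\le\varepsilon+\max\{\rho(F),\rho(G)\}.
$$

*Proof.* The families have the same final complex, and their entry-time functions satisfy $\|f-g\|_\infty\le\varepsilon$. Use the matching of Theorem 1. Closing the bars moves finite right endpoints to the left, by amounts in $[0,\rho(F)]$ and $[0,\rho(G)]$ respectively. Two such amounts differ by at most $\max\{\rho(F),\rho(G)\}$. Unmatched bars only get shorter. ∎

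The bound also holds if infinite bars are cut off at the last insertion. Indeed, they are matched with each other, and $|\max f-\max g|\le\varepsilon$.

**A point of notation.** The arXiv version of [HPW] assumes that the chain-level interleaving distance is realized by inclusions, and writes $d_I(F,G)$ where we write $\varepsilon$. Its proof uses this number as the shift of those inclusions, as in Corollary 5. Elsewhere in that paper $d_I$ denotes the interleaving distance of ordinary homology, but the inequality cannot be read that way.

For example, let $K$ be an edge $uv$ with its vertices. Give $(u,v,uv)$ the times $(0,10,11)$ in $F$ and $(0,1,2)$ in $G$. Chain-level interleaving maps are injective, so counting dimensions shows that the chain-level distance is $9$, realized by inclusions. The homology-level distance is $1/2$, and $\rho(F)=\rho(G)=1$. The adapted basis $u,\ u+v$ gives the closed barcodes
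$$
\{[0,10],[10,\infty)\}\quad\text{and}\quad\{[0,1],[1,\infty)\},
$$
which are at distance $9>1/2+1$. The infinite bars in this example also show that Theorem 1 is sharp.

## 5. The cubic algorithm

**Theorem 6.** *The harmonic chain barcode in all degrees can be computed in $O(m^3)$ arithmetic operations, together with a cycle for each bar that is harmonic exactly during that bar.*

*Proof.* Standard column reduction adds multiples of earlier columns to later ones until the nonzero columns have distinct pivots. The pivot can be taken to be either the last or the first nonzero entry. For a matrix with at most $N$ rows and columns, this takes $O(N^3)$ operations. Order the simplices as above, and do the following in each degree $p$.

1. Reduce $\partial_p$ to $\partial_pU$, with $U$ unit upper triangular. The columns of $U$ at the zero columns of $\partial_pU$ form a basis $z_1,\dots,z_n$ of $Z$, whose last simplices are strictly increasing.
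2. Reduce the matrix with columns $\delta z_1,\dots,\delta z_n$, using *first* nonzero entries as pivots. Apply the same column operations to the $z_i$.

Step 2 does not change the last simplex of any $z_i$. So at the end the $z_i$ have distinct last simplices, and the nonzero $\delta z_i$ have distinct first simplices. Hence, for every nonzero $z=\sum\lambda_iz_i$, the extreme entries cannot cancel, and
$$
b_f(z)=\max_{\lambda_i\ne0}b_f(z_i),\qquad d_f(z)=\min_{\lambda_i\ne0}d_f(z_i).
$$
Thus the basis is adapted to $b_f$ and $-d_f$. By Lemma 4, the bars are the nonempty intervals $[b_f(z_i),d_f(z_i))$. By (2), each $z_i$ is harmonic exactly during its interval.

If $K$ has $m_p$ simplices of dimension $p$, the total cost is $\sum_pO\bigl((m_{p-1}+m_p+m_{p+1})^3\bigr)=O(m^3)$. ∎

## 6. A strengthening

The same matching also satisfies an $\ell^q$ bound. The proof uses the straight-line argument of Cohen-Steiner, Edelsbrunner and Morozov [CEM], which Skraba and Turner [ST] applied to Wasserstein stability of ordinary persistence.

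**Proposition 7.** *Let $1\le q<\infty$. The pairing $(b_i,d_i)\mapsto(b_i',d_i')$ in the proof of Theorem 1 satisfies, with $\infty-\infty=0$,*
$$
\sum_i|b_i-b_i'|^q\le\sum_{\dim\sigma=p}|f(\sigma)-g(\sigma)|^q,\qquad
\sum_i|d_i-d_i'|^q\le\sum_{\dim\tau=p+1}|f(\tau)-g(\tau)|^q .
$$

*Proof.* Births move in only one of the two steps of Corollary 3. With the layers $A_i$ of that step, they move from $M_i(f)$ to $M_i(g)$, where $M_i(u)=\min_{A_i}b_u$. This formula makes sense for any real function $u$ on the $p$-simplices.

Fix a total order of the $p$-simplices, and choose $z_i\in A_i$ whose last simplex $\pi_i$ is as early as possible. The $\pi_i$ are distinct: if $\pi_i=\pi_j$ with $i<j$, then some $z_j-\lambda z_i\in A_j$ would have an earlier last simplex than $z_j$.

On the closed convex cone of functions $u$ that are nondecreasing in this order, $M_i(u)=u(\pi_i)$. So on this cone $u\mapsto(M_i(u))_i$ is a coordinate projection, hence $1$-Lipschitz in $\ell^q$. The segment from $f$ to $g$ splits into finitely many subsegments, each contained in one such cone. Summing their $\ell^q$ lengths proves the first inequality.

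For deaths, use the layers of the other step and $M_i(u)=\max_{A_i}d_u$. A layer containing a cocycle of $K$ has $M_i\equiv\infty$ and contributes nothing. In each remaining layer, choose $z_i$ so that the first simplex of $\delta z_i$ is as late as possible, and repeat the argument. ∎

If exactly one interval of a pair is empty, the segment joining $(b_i,d_i)$ to $(b_i',d_i')$ meets the diagonal. Sending the other interval to the diagonal therefore costs no more than the pair did. Hence the $q$-Wasserstein distance between $B_p(f)$ and $B_p(g)$, with the $\ell^q$ metric on the plane, is at most $\|f-g\|_q$.
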